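\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\prm}{\partial}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Cc}{\mathcal{C}}

\title{A Short Proof of Network Sparsification\\ for Steiner Trees on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sparsification theorem of Pilipczuk, Pilipczuk, Sankowski, and van Leeuwen. The theorem concerns an unweighted plane graph on $n$ vertices whose outer face is bounded by a simple cycle of length $k$. It says that in $\Oh(k^{142}n)$ time one can select $\Oh(k^{142})$ edges that contain an optimal Steiner tree for every set of terminals on this cycle. Our proof lowers both exponents to $36$.

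The algorithm has a single kind of recursive step. It rests on a rule that deletes irrelevant edges from the outer face of a subgraph until this face is short, and on an averaging argument that places all but one of the branching vertices of an optimal tree in subtrees of radius at most $3k/8$. Beyond elementary plane topology, we use only two classical algorithms for general graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

A polynomial kernel is an efficient preprocessing algorithm that shrinks an instance of a hard problem to a size polynomial in a chosen parameter. On planar graphs, many such kernels exist because a solution has to be spread over the whole graph. \textsc{Steiner Tree} is not of this kind: a small tree may have to be found inside a huge graph, and it is not clear which parts of that graph can be thrown away.

Pilipczuk, Pilipczuk, Sankowski, and van Leeuwen~\cite{PPSvL} overcame this obstacle with a sparsification theorem for terminals on one face. From it they derived polynomial kernels for \textsc{Steiner Tree}, \textsc{Steiner Forest}, and \textsc{Edge Multiway Cut} on planar graphs. The theorem is easy to state, but its proof takes up Sections~3--9 of their paper. Here we prove it in a few pages and with a smaller exponent.

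\subsection{Reading guide}

Section~\ref{ss:results} states the theorem and compares the two proofs, and Section~\ref{sec:overview} outlines the argument. The complete proof, including the running time, is in Sections~\ref{sec:prelim}--\ref{sec:finish}. It does not use any result of~\cite{PPSvL}.

\subsection{Results}\label{ss:results}

\noindent\textbf{The Main Theorem.}
Following~\cite{PPSvL}, we call a connected plane graph $B$ a \emph{brick} if its outer face is bounded by a simple cycle $\prm B$, the \emph{perimeter}. A \emph{Steiner tree} for $S\subseteq V(B)$ is a tree in $B$ that contains $S$. It is \emph{optimal} if it has as few edges as possible. We write $|G|$ for the number of edges of a graph $G$.

\begin{theorem}[Main Theorem]\label{thm:main}
There is an algorithm that, given a brick $B$, runs in $\Oh(|\prm B|^{36}\cdot|V(B)|)$ time and returns a subgraph $H$ of $B$ such that
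\begin{enumerate}[(i)]
\item $\prm B\subseteq H$,
\item $|H|=\Oh(|\prm B|^{36})$, and
\item every $S\subseteq V(\prm B)$ has an optimal Steiner tree in $B$ that is contained in $H$.
\end{enumerate}
\end{theorem}

This is Theorem~1.1 of~\cite{PPSvL}, with $36$ in place of $142$.

The original proof distinguishes two kinds of bricks. If a short tree cuts the brick into parts of substantially smaller perimeter, a dedicated dynamic program finds such parts and the algorithm recurses. For the remaining bricks there are three structural results. The Core Theorem uses Borsuk's non-retraction theorem to find a face that no short path can cut off. The Mountain Range Theorem bounds the perimeter of a union of so-called mountains, through a long analysis of how two maximal mountains can intersect. Finally, a study of sliding trees yields a cycle around the core inside which optimal trees need not branch.

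Our proof treats all bricks alike, and has no counterpart of that dynamic program, the core, or the sliding trees. It does have a counterpart of the Mountain Range Theorem, namely Theorem~\ref{thm:peel}. We prove it by examining one edge of one tree, so we never have to compare two mountains.

Several ideas are taken from~\cite{PPSvL}. These are the recursion on overlapping subbricks and its analysis (Lemma~4.5 there), the shortcutting of the leftmost path of a subtree (Lemma~6.2), the plan of surrounding all subtrees over a boundary path $I$ by a walk of length $3|I|$ (Theorem~6.3), the rounding to a constant number of pegs (Section~7), and the use of winding numbers to verify a covering (Lemma~9.4). The new ingredients are the edge-deletion rule of Section~\ref{sec:brooms} and the radius bound of Section~\ref{sec:light}.

\medskip
\noindent\textbf{Applications of Theorem~\ref{thm:main}.}
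The reductions in~\cite[Section~11]{PPSvL} use the sparsification theorem as a black box. For the three problems below, they apply it to bricks of total perimeter $\Oh(k_{OPT})$, $\Oh(k_{OPT}^5)$, and $\Oh(k_{OPT}^4)$, respectively, where $k_{OPT}$ is the number of edges in an optimal solution. Substituting Theorem~\ref{thm:main} improves their exponents $142$, $710$, and $568$.

\begin{corollary}
For \textsc{Steiner Tree}, \textsc{Steiner Forest}, and \textsc{Edge Multiway Cut} on unweighted planar graphs, one can find in polynomial time a set of, respectively, $\Oh(k_{OPT}^{36})$, $\Oh(k_{OPT}^{180})$, and $\Oh(k_{OPT}^{144})$ edges that contains an optimal solution.
\end{corollary}

\subsection{Discussion}

We chose the constants to keep the arithmetic short, and the constant hidden in the $\Oh$-notation is very large. The exponent $36$ is still far from the quadratic bound conjectured in~\cite{PPSvL}. That paper also contains an approximate sparsifier for edge-weighted bricks, which we do not revisit.

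\subsection{Related work}

Erickson, Monma, and Veinott~\cite{EMV} showed that an optimal Steiner tree for one given set of terminals on a face can be found in polynomial time. Bricks come from the approximation scheme of Borradaile, Klein, and Mathieu~\cite{BKM}. Such\'y~\cite{Suchy} extended the kernel of~\cite{PPSvL} to the parameterization by the number of non-terminal vertices of the tree.

The closest later work is by Jansen, Pilipczuk, and van Leeuwen~\cite{JPvL}, who proved a variant of the sparsification theorem, with exponent $212$, in which one pays for vertices of a prescribed class. Their proof builds on the structural results of~\cite{PPSvL}. We know of no earlier proof of a polynomial bound that avoids those results.

\section{Overview of the proof}\label{sec:overview}

Let $k=|\prm B|$. We look for cycles of total length $\Oh(k)$, each of length at most $0.801k$, that together enclose almost all branching vertices of optimal Steiner trees. Then we can recurse inside the cycles.

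Consider an optimal tree whose terminals are its leaves. We divide the perimeter among the leaves, giving each point to the nearest leaf along $\prm B$. With at most one exception, each branching vertex has two neighbouring branches whose leaves own at most half of the perimeter. The union of these two branches is an example of what we call a \emph{broom}. In Section~\ref{sec:light} we show that it lies within distance $3k/8$ of a point of the perimeter. After rounding this point, all such brooms, of all optimal trees, lie in $40$ balls of radius slightly above $3k/8$.

The outer face of a ball may be very long. However, in Section~\ref{sec:brooms} we show that a long outer face always has an edge that belongs to no broom. We delete such edges until the outer face has length $\Oh(k)$.

In Section~\ref{sec:cover} we cut what is left of each ball into a constant number of sectors, using shortest paths from the centre. A sector is bounded by two radii and a short segment of the outer face. Since $2\cdot\frac38<1$, its perimeter is smaller than $k$ by a constant factor. The parts of an optimal tree that lie outside all sectors have at most three leaves each, and in Section~\ref{sec:finish} we handle them by trying all triples of leaves.

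\section{Preliminaries}\label{sec:prelim}

As in~\cite{PPSvL}, graphs are undirected and simple, so $|B|=\Oh(|V(B)|)$ for a brick $B$. Paths and cycles are simple, whereas walks may repeat vertices and edges. The length $|W|$ of a walk $W$ counts edges with multiplicity. If $T$ is a tree, then $T[a,b]$ is the $a$--$b$ path in $T$. A \emph{branching vertex} of a tree is a vertex of degree at least $3$. Note that an optimal Steiner tree for $S$ has no more edges than any connected subgraph that contains $S$.

The \emph{outer walk} of a connected plane graph is the closed walk around its outer face. It traverses an edge once for each side of this edge that lies on the outer face. We use the following standard consequence of the Jordan curve theorem.

\begin{lemma}\label{lem:cross}
Let $G$ be a connected plane graph whose outer walk visits $a,b,c,d$ in this cyclic order, where consecutive ones among these four visits may coincide. Then every $a$--$c$ walk in $G$ shares a vertex with every $b$--$d$ walk in $G$.
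\end{lemma}
\begin{proof}
We may assume that $\{a,c\}\cap\{b,d\}=\emptyset$ and that the first walk is a path. Join a point $o$ of the outer face to the four visits by non-crossing arcs in this face. The path and the arcs to $a$ and $c$ form a Jordan curve, and the arcs to $b$ and $d$ leave $o$ on different sides of it. Hence every $b$--$d$ walk meets this curve, and it can do so only in the path.
\end{proof}

We also need two classical algorithms. Both work on any connected unweighted graph $G$.

\begin{theorem}[Dreyfus and Wagner~\cite{DW}, as implemented in~\cite{EMV}]\label{thm:dw}
For every fixed $t$, an optimal Steiner tree for $t$ given vertices of $G$ can be found in $\Oh(|G|)$ time.
\end{theorem}

For weighted graphs the bound has a logarithmic factor, which comes from Dijkstra's algorithm. With unit weights all labels are integers of value $\Oh(|G|)$, so a bucket queue removes it.

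\begin{theorem}[Even and Shiloach~\cite{ES}, see also~\cite{King}]\label{thm:es}
Given a vertex $u$ of $G$ and an integer $\ell\geq1$, the table of values $\min(\ell,\dist_G(u,x))$, for $x\in V(G)$, can be maintained under any sequence of edge deletions in $\Oh(\ell\cdot|G|)$ total time.
\end{theorem}

Theorem~\ref{thm:es} serves only to make the running time linear in $|B|$. From now on, $B$ is a brick and $k=|\prm B|$.

\section{Brooms}\label{sec:brooms}

In this section, $I$ is a subpath of $\prm B$ with distinct endpoints $l$ and $r$. We study trees that stand on $I$ and are required to reach one more vertex.

\begin{definition}
A \emph{broom on $I$} is a tree $R\subseteq B$ with at least one edge, together with a vertex $v\in V(R)$ called the \emph{summit}, such that the set $L$ of leaves of $R$ is contained in $V(I)$ and $R$ is an optimal Steiner tree for $L\cup\{v\}$ in $B$.
\end{definition}

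For example, each edge of $I$ is a broom, with either endpoint as the summit. Our goal is to surround all brooms by one short walk.

\begin{theorem}[Peeling Theorem]\label{thm:peel}
Let $G$ be a connected graph with $I\subseteq G\subseteq B$. In $\Oh(|I|\cdot|G|)$ time one can find a connected graph $G'$ with $I\subseteq G'\subseteq G$ such that
\begin{enumerate}[(i)]
\item every broom on $I$ that is contained in $G$ is also contained in $G'$, and
\item the outer walk of $G'$ has length at most $3|I|$.
\end{enumerate}
\end{theorem}

\subsection{An edge of a broom on the outer face}

Let $G$ be connected, with $I\subseteq G\subseteq B$. Since $I$ is a part of $\prm B$, the outer walk of $G$ runs along $I$ from $l$ to $r$ and then returns through vertices
\[
r=w_t,\ w_{t-1},\ \ldots,\ w_1,\ w_0=l.
\]
All cyclic orders in the next proof refer to this closed walk.

\begin{lemma}\label{lem:edge}
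Let $1\leq i\leq t$. If the edge $w_{i-1}w_i$ belongs to a broom $R\subseteq G$ on $I$, then at least one of the following holds:
\begin{enumerate}[(a)]
\item $\dist_G(l,w_{i-1})<\dist_G(l,w_j)$ for all $j\geq i$;
\item $\dist_G(r,w_i)<\dist_G(r,w_j)$ for all $j\leq i-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x=w_{i-1}$ and $y=w_i$, and let $R_x$ and $R_y$ be the components of $R-xy$ that contain $x$ and $y$. We assume that the summit lies in $R_y$ and prove (a). The other case is the mirror image and gives (b).

Both components contain leaves of $R$. Let $b$ be a leaf of $R$ in $R_y$. Every leaf $c$ of $R$ in $R_x$ comes before $b$ on $I$, as otherwise Lemma~\ref{lem:cross}, applied to $b,c,y,x$, would make $R_y$ meet $R_x$. Let $a$ be the first leaf of $R$ on $I$ that lies in $R_x$.

Fix $j\geq i$ and a shortest $l$--$w_j$ path $Q$ in $G$. By Lemma~\ref{lem:cross} applied to $l,b,w_j,y$, the path $Q$ contains a vertex $q$ of $R_y$. By the same lemma applied to $l,a,b,x$, the walk formed by $Q[l,q]$ and $R[q,b]$ meets $R[a,x]$. As $R[q,b]\subseteq R_y$, it is $Q[l,q]$ that meets $R[a,x]$. Let $p$ be the last vertex of $Q[l,q]$ that lies on $R[a,x]$.

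Obtain $R'$ from $R$ by deleting the edges of $R[p,y]$, that is, those of $R[p,x]$ and the edge $xy$, and then adding $Q[p,q]$. We claim that the summit and all leaves of $R$ lie in one component of $R'$. Let $A$ be the $a$--$b$ walk formed by $R[a,p]$, $Q[p,q]$, and $R[q,b]$. It lies in $R'$, and by the choice of $p$ it contains no vertex of $R[p,x]$ other than $p$. The tree $R_y$ also lies in $R'$, and it meets $A$. Now let $c$ be a leaf of $R$ in $R_x$. By Lemma~\ref{lem:cross} applied to $a,c,b,x$, the path $R[c,x]$ meets $A$. If this path, followed from $c$, ever traverses a deleted edge, then from there on it stays in $R[p,x]-p$, which is disjoint from $A$. So it reaches $A$ before using any deleted edge. This proves the claim.

The optimality of $R$ now gives $|Q[p,q]|\geq|R[p,x]|+1$. Therefore
\[
\dist_G(l,x)\leq|Q[l,p]|+|R[p,x]|<|Q[l,q]|\leq\dist_G(l,w_j).\qedhere
\]
\end{proof}

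\subsection{Peeling}

Few edges can satisfy the conclusion of Lemma~\ref{lem:edge}, and any other edge of the outer face can be deleted.

\begin{proof}[Proof of Theorem~\ref{thm:peel}]
Let $\ell=|I|$. If $t\leq2\ell$, we return $G$. Otherwise, put
\[
\lambda(x)=\min(\ell,\dist_G(l,x))\qquad\text{and}\qquad\rho(x)=\min(\ell,\dist_G(r,x)).
\]
Call an index $i\in\{1,\ldots,2\ell+1\}$ \emph{rising} if $\lambda(w_{i-1})<\lambda(w_j)$ whenever $i\leq j\leq2\ell+1$, and \emph{falling} if $\rho(w_i)<\rho(w_j)$ whenever $0\leq j\leq i-1$. The values $\lambda(w_{i-1})$ at rising indices $i$ are distinct elements of $\{0,\ldots,\ell-1\}$, so at most $\ell$ indices are rising. Likewise, at most $\ell$ are falling. Hence some index $i$ is neither.

The edge $w_{i-1}w_i$ belongs to no broom on $I$ contained in $G$. Indeed, in case (a) of Lemma~\ref{lem:edge}, the choice $j=t$ gives $\dist_G(l,w_{i-1})<\dist_G(l,r)\leq\ell$. The inequalities in (a) thus remain strict after truncation at $\ell$, and $i$ would be rising. In case (b), $i$ would be falling. In particular, $w_{i-1}w_i$ is not an edge of $I$.

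We delete this edge, replace $G$ by the component that contains $I$, and repeat. No broom is lost, because brooms are connected and meet $I$. When the process stops, the outer walk has length $\ell+t\leq3\ell$.

For the running time, we maintain $\lambda$ and $\rho$ by Theorem~\ref{thm:es}, and we store the embedding in doubly linked cyclic adjacency lists. Components that split off affect neither the walk nor the distances, so we discard them only at the end. One round traces at most $2\ell+1$ steps from $w_0$ and finds $i$ from the suffix minima of $\lambda$ and the prefix minima of $\rho$. This takes $\Oh(\ell)$ time, and there are at most $|G|$ rounds.
\end{proof}

\section{Shadows and light vertices}\label{sec:light}

In this section, we show that almost every branching vertex of an optimal tree is the summit of a broom of small radius. We regard edges as segments of length $1$. Then $\prm B$ is a circle of length $k$, and $\dist_B$ is defined also for points inside edges. The length of an arc $J$ is denoted by $|J|$.

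Call a tree $T\subseteq B$ \emph{tight} if its leaves lie on $\prm B$ and it is an optimal Steiner tree for the set of its leaves. Fix a tight tree $T$ that has a branching vertex. Its leaves cut $\prm B$ into paths, which we call \emph{gaps}. The \emph{cell} of a leaf is the arc around it that runs between the midpoints of its two gaps.

By Lemma~\ref{lem:cross}, the leaves on the two sides of an edge of $T$ cannot alternate on $\prm B$, so the leaves on either side are consecutive. A \emph{branch} at a branching vertex $v$ is a component of $T-v$ together with its edge to $v$. The cells of the leaves of $T$ in a branch form an arc, the \emph{shadow} of the branch. The shadows of the branches at $v$ tile $\prm B$.

\begin{definition}
A branching vertex $v$ of $T$ is \emph{light} if two of the branches at $v$ have adjacent shadows of total length at most $k/2$.
\end{definition}

The first lemma is the usual argument for the centroid of a tree.

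\begin{lemma}\label{lem:centroid}
At most one branching vertex of $T$ is not light, and such a vertex has degree $3$.
\end{lemma}
\begin{proof}
At a vertex of degree at least $4$ there are two disjoint pairs of adjacent shadows, and one of the pairs has total length at most $k/2$. So a branching vertex that is not light has degree $3$. Any two of its shadows are adjacent, and hence each of the three is shorter than $k/2$. If $u\neq v$ were two such vertices, then the branch at $u$ containing $v$ and the branch at $v$ containing $u$ would together contain all leaves. Their shadows would cover $\prm B$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:radius}
For every light vertex $v$ of $T$ there are a subtree $R\subseteq T$ containing $v$ and a point $m$ of $\prm B$ such that
\begin{enumerate}[(i)]
\item $R$ is an optimal Steiner tree for its leaves together with $v$,
\item all leaves of $R$ lie on the arc of $\prm B$ of length $k/2$ centred at $m$, and
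\item $\dist_B(x,m)\leq3k/8$ for every $x\in V(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be the union of two branches witnessing that $v$ is light, let the arc $J$ be the union of their shadows, and let $m$ be the midpoint of $J$. The tree $R$ meets the other branches only in $v$, so the optimality of $T$ gives (i). Property (ii) holds because $|J|\leq k/2$. For (iii), we first derive two inequalities from the optimality of $T$.

The arc $J$ consists of a subpath $J_0$ of $\prm B$ between the extreme leaves of $R$ and of halves of two gaps $g_1$ and $g_2$. Each of these gaps leads to a leaf outside $R$. Replacing $R$ by $J_0\cup g_1$ or by $J_0\cup g_2$ thus keeps all leaves of $T$ connected. Averaging the two resulting bounds, we obtain
\begin{equation}\label{eq:size}
|R|\leq|J_0|+\tfrac12(|g_1|+|g_2|)=|J|.
\end{equation}

A \emph{bare path} of a tree is a maximal path all of whose inner vertices have degree $2$ in that tree. Let $P\subseteq R$ be a bare path of $T$, and say that a leaf is \emph{below} $P$ if its path to $v$ contains $P$. The leaves below $P$ are consecutive on $\prm B$, and two gaps separate them from the other leaves of $T$. Either of these gaps can replace $P$ in $T$, so both have length at least $|P|$. The cells of the leaves below $P$ form a subarc of $J$ that begins and ends with a half of such a gap. Hence these leaves are at least $|P|/2$ away from both ends of $J$, measured along $J$, and so
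\begin{equation}\label{eq:below}
\dist_B(c,m)\leq\tfrac12(|J|-|P|)\qquad\text{for every leaf $c$ below $P$.}
\end{equation}

Now let $x\in V(R)$, and let $Q$ be a bare path \emph{of $R$} that contains $x$. We choose two leaves of $R$ for each end of $Q$. If the end is a leaf, we choose it twice. Otherwise, we leave it along two different edges of $R$ outside $Q$ and continue to two leaves. Call the four chosen leaves $c_1,\ldots,c_4$. Together, the paths $R[x,c_i]$ use each edge of $Q$ twice and each other edge of $R$ at most once, so
\begin{equation}\label{eq:four}
\sum_{i=1}^4\dist_B(x,c_i)\leq|R|+|Q|.
\end{equation}

The vertex $v$ has degree $2$ in $R$, and every other vertex of $R$ has the same degree in $R$ as in $T$. If $v\notin V(Q)$, then $Q$ is a bare path of $T$, two of the $c_i$ are below it, and the other two are within distance $|J|/2$ of $m$. If $v\in V(Q)$, then $v$ splits $Q$ into two bare paths of $T$, with two of the $c_i$ below each. In both cases, \eqref{eq:below} yields
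\begin{equation}\label{eq:back}
\sum_{i=1}^4\dist_B(c_i,m)\leq2|J|-|Q|.
\end{equation}
Adding \eqref{eq:four} to \eqref{eq:back} and using \eqref{eq:size}, we get $4\,\dist_B(x,m)\leq|R|+2|J|\leq3|J|\leq3k/2$.
\end{proof}

\section{Covering the light vertices}\label{sec:cover}

We now combine Theorem~\ref{thm:peel} with Lemma~\ref{lem:radius} to find the cycles on which the algorithm recurses.

\begin{theorem}[Covering Theorem]\label{thm:cover}
Let $k\geq2000$. In $\Oh(k\cdot|B|)$ time one can find a connected graph $K$ with $\prm B\subseteq K\subseteq B$ and a family $\Cc$ of cycles in $K$ such that
\begin{enumerate}[(i)]
\item $|K|=\Oh(k)$ and $|\Cc|=\Oh(k)$,
\item $\sum_{C\in\Cc}|C|^{36}\leq0.9\,k^{36}$, and
\item every light vertex of every tight tree belongs to $K$ or lies strictly inside a cycle of $\Cc$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\sigma=\lceil k/40\rceil$. Choose at most $40$ vertices of $\prm B$, called \emph{pegs}, that cut $\prm B$ into paths of length at most $\sigma$. For each peg $z$ we do the following.
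\begin{enumerate}
\item Let $I_z$ be the subpath of $\prm B$ on the vertices that are at most $k/4+\sigma/2$ away from $z$ along $\prm B$. Let $G_z$ be the subgraph of $B$ induced by the vertices $x$ with $\dist_B(z,x)\leq3k/8+\sigma/2$. Then $G_z$ is connected, it contains $I_z$, and $|I_z|\leq k/2+\sigma\leq21\sigma$.
\item Apply Theorem~\ref{thm:peel} to $I_z$ and $G_z$, obtaining a graph $G'_z$. Its outer walk $W_z$ has length at most $63\sigma$.
\item Cut $W_z$ into at most $63$ subwalks of length at most $\sigma$, and join each cutting point to $z$ by a shortest path in $B$, called a \emph{spoke}. Each subwalk and the spokes at its two ends form a closed walk, called a \emph{sector}.
\item For each sector, take the edges that it traverses an odd number of times. They form a graph with all degrees even. Decompose this graph into edge-disjoint cycles and add them to $\Cc$.
\end{enumerate}
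Let $K$ be the union of $\prm B$ and all sectors. It is connected, since every sector contains a peg. The running time is dominated by step~2.

There are at most $40\cdot63=2520$ sectors, and each has length at most
\[
2\left(\frac{3k}{8}+\frac{\sigma}{2}\right)+\sigma\leq0.8k+2\leq0.801k.
\]
This gives (i). The cycles obtained from one sector have total length at most $0.801k$, so they contribute at most $(0.801k)^{36}$ to the sum in (ii). As $2520\cdot0.801^{36}<0.86$, property (ii) follows.

For (iii), let $v\notin V(K)$ be a light vertex of a tight tree. Take $R$ and $m$ from Lemma~\ref{lem:radius}, and a peg $z$ at most $\sigma/2$ away from $m$ along $\prm B$. Then $R$ is a broom on $I_z$ with summit $v$, and $R\subseteq G_z$. Hence $v$ is a vertex of $G'_z$. It does not lie on $W_z$, so all faces of $G'_z$ around $v$ are bounded.

Draw a curve $\gamma$ from $v$ to the outer face of $B$ that, after leaving $v$, avoids all vertices and meets the edges of $B$ only in finitely many proper crossings. We count the crossings of $\gamma$ with a walk according to the multiplicities of its edges. The curve starts in a bounded face of $G'_z$ and ends in the outer face of $G'_z$, so it crosses $W_z$ an odd number of times. The sectors of $z$ together traverse $W_z$ once and each spoke twice. Therefore $\gamma$ crosses some sector an odd number of times, and then also some cycle $C\in\Cc$ obtained from this sector. Since $v$ is not on $C$, it lies strictly inside $C$.
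\end{proof}

\section{Concluding the proof of Theorem~\ref{thm:main}}\label{sec:finish}

\subsection{The algorithm}

If $k<2000$, we use Theorem~\ref{thm:dw} to compute an optimal Steiner tree for every subset of $V(\prm B)$, and return the union of these trees and $\prm B$. This takes $\Oh(|B|)$ time and yields $\Oh(1)$ edges.

Otherwise, we compute $K$ and $\Cc$ by Theorem~\ref{thm:cover}. For $C\in\Cc$, let $B_C$ be the subgraph of $B$ drawn in the closed disc bounded by $C$. It is a brick, and its perimeter $C$ is shorter than $k$. We recurse on $B_C$ and obtain a graph $H_C$. Next, for every set $U$ of two or three vertices of $K$, we compute an optimal Steiner tree $T_U$ for $U$ in $B$, again by Theorem~\ref{thm:dw}. We return
\[
H=\prm B\ \cup\ \bigcup_{C\in\Cc}H_C\ \cup\ \bigcup_U T_U.
\]
Property (i) of Theorem~\ref{thm:main} holds by construction. We prove the other claims by induction on $k$.

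\subsection{Size and running time}

There are $\Oh(k^3)$ sets $U$, and $|T_U|\leq|K|=\Oh(k)$ because $K$ is connected. So there is a constant $\beta_0$ such that, apart from the recursive calls, the algorithm selects at most $\beta_0k^4$ edges and takes at most $\beta_0k^4|B|$ time. Choose $\beta\geq10\beta_0$ so that the base case selects at most $\beta$ edges in at most $\beta|B|$ time. By induction and Theorem~\ref{thm:cover}(ii),
\[
|H|\leq\beta_0k^4+\beta\sum_{C\in\Cc}|C|^{36}\leq\beta_0k^4+0.9\,\beta k^{36}\leq\beta k^{36}.
\]
Since $|B_C|\leq|B|$, the same calculation multiplied by $|B|$ bounds the running time by $\beta k^{36}|B|$.

\subsection{Correctness}

Let $S\subseteq V(\prm B)$. We may assume that $|S|\geq2$. Among the optimal Steiner trees for $S$, let $T$ have the fewest edges outside $H$. We show that $T\subseteq H$.

For a vertex set $Y\supseteq S$, split $T$ at all its vertices that belong to $Y$, and call the resulting edge-disjoint subtrees the \emph{$Y$-pieces}. In other words, these are the maximal subtrees of $T$ with no non-leaf vertex in $Y$. All leaves of $T$ are in $S$, so the leaves of a $Y$-piece are exactly its vertices in $Y$.

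A piece $F$ meets $S$ and the other pieces only in its leaves. If we replace $F$ by any connected subgraph that contains these leaves, we again get a connected subgraph that contains $S$. Hence $F$ is an optimal Steiner tree for its leaves. Moreover, the choice of $T$ implies the following.
\begin{quote}
$(\ast)$\quad If the leaves of a piece $F$ lie in a tree $F'\subseteq H$ with $|F'|\leq|F|$, then $F\subseteq H$.
\end{quote}
Indeed, otherwise the replacement would produce an optimal Steiner tree for $S$ with fewer edges outside $H$. We also note that if $C$ is a cycle with $V(C)\subseteq Y$, then a $Y$-piece with one edge strictly inside $C$ has all its edges strictly inside $C$, because it can touch $C$ only in its leaves.

First, consider an edge $e$ of $T$ that lies strictly inside some $C\in\Cc$. Let $F$ be the $(S\cup V(C))$-piece that contains $e$. Then $F\subseteq B_C$. No vertex of $S$ lies strictly inside $C$, so all leaves of $F$ are on $C$. By induction, $H_C$ contains a Steiner tree for these leaves that is optimal in $B_C$, and thus has at most $|F|$ edges. By $(\ast)$, the edge $e$ belongs to $H$.

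Second, consider an edge $e$ of $T$ that lies strictly inside no cycle of $\Cc$. Let $F$ be the $V(K)$-piece that contains $e$. Then no edge of $F$, and hence no vertex of $F$, lies strictly inside a cycle of $\Cc$. The piece $F$ is contained in an $S$-piece $T_0$, which is a tight tree. Every branching vertex of $F$ is a branching vertex of $T_0$ outside $K$, so by Theorem~\ref{thm:cover}(iii) it is not light in $T_0$. By Lemma~\ref{lem:centroid}, $F$ has at most one branching vertex, and this vertex has degree $3$. Thus the set $U$ of leaves of $F$ consists of two or three vertices of $K$. Applying $(\ast)$ with $F'=T_U$, we see that $e$ belongs to $H$.

Hence $T\subseteq H$, and Theorem~\ref{thm:main} is proved.\qed

\end{document}
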